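\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The Sharp Sparsity Threshold for Exact and Stable\\ Blind Gain and Phase Calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

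\begin{abstract}
Blind gain and phase calibration (BGPC) asks for $n$ unknown gains and $N$ unknown sparse signals, given $Y=\diag(\lambda)AX$. When $A$ is the DFT matrix, this is multichannel sparse blind deconvolution. For Bernoulli--Gaussian signals of density $\theta<1/4$, Li, Lee and Bresler proved uniqueness from order $n\log n$ channels. Counting unknowns suggests that two channels could be enough.

We prove that the count is correct. For every fixed $N\ge2$, the threshold is $\theta=1-1/N$. Below it, the signals are identifiable with high probability for every invertible filter. They can also be estimated to any prescribed accuracy under adversarial noise whose relative level does not depend on $n$. Above it, every estimator has error bounded away from zero, even with known supports and no noise. For an arbitrary dictionary and arbitrary supports, we give a sufficient and a necessary system of rank inequalities whose right-hand sides differ by at most one.
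\end{abstract}

\noindent\textbf{\textit{Index terms---}} identifiability, stability, phase transition, sample complexity, blind calibration, multichannel blind deconvolution

\section{Introduction}
A bilinear inverse problem needs at least as many measurements as unknowns. Whether so few measurements suffice is understood mainly for generic bases. Applications supply structured bases, and the most important one is the Fourier basis, which turns blind gain and phase calibration (BGPC) into multichannel blind deconvolution.

Li, Lee and Bresler \cite{LLB} studied identifiability in BGPC under subspace, joint sparsity and sparsity constraints. In the last model each signal has its own unknown support. For an invertible dictionary and Bernoulli--Gaussian signals with $1/n<\theta<1/4$, they showed that $N>Cn\log n$ signals suffice \cite[Theorem 5.2]{LLB}. On the other hand, there are $nN$ measurements and about $\theta nN+n$ unknowns, so the count asks only for
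\begin{equation}\label{eq:threshold}
\theta<1-\frac1N .
\end{equation}

This paper shows that \eqref{eq:threshold} is the true threshold for the DFT matrix, both for uniqueness and for robustness to noise. There are three results.
\begin{enumerate}
\item For any dictionary, a system of rank inequalities excludes every ambiguity that depends on the values of the nonzero entries (Theorem \ref{thm:rank}). Almost the same system is necessary (Proposition \ref{pro:nec}).
\item For the DFT matrix, with high probability, the solution is identifiable if the signals have fewer than $(N-1)n$ nonzero entries in total, and is not identifiable if they have more than $(N-1)n+1$ (Theorem \ref{thm:dft} and Proposition \ref{pro:dftnec}). In particular, two channels suffice at every density below $1/2$.
\item Under \eqref{eq:threshold}, recovery is stable uniformly in $n$ (Theorem \ref{thm:stable}). Under the reverse inequality, even approximate recovery fails (Theorem \ref{thm:converse}).
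\end{enumerate}
The third result does not follow from the second, because algebraic uniqueness gives no control of the tolerable noise as $n$ grows. It has a separate proof.

The remainder of this section fixes the model and reviews earlier work. Sections \ref{sec:general}, \ref{sec:dft} and \ref{sec:stable} contain the three results, each with its sufficient condition first. Section \ref{sec:disc} lists what remains open, and the appendices prove the lemmas of Section \ref{sec:stable}.

\subsection{Notations}
The unitary DFT matrix is $F$, with rows and columns indexed by $\Z_n$. The circular shift of the rows of a matrix by $u$ is $\sh_u$. A vector is non-vanishing if it has no zero entry, and $./$ is entrywise division. The submatrix of $A$ with rows $K$ and columns $J$ is $A^{(K,J)}$, and $\mathcal C(\cdot)$ is the column space. We write $\norm{\cdot}_0$ for the number of nonzero entries, $\norm{\cdot}_F$ for the Frobenius norm, and $\dagger$ for the pseudo-inverse. All projectors are orthogonal.

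Row $k$ of $\Phi\in\C^{n\times N}$, regarded as a vector in $\C^N$, is $\Phi_k$. An operator $R$ on $\C^{n\times N}$ accordingly has $N\times N$ blocks $R_{kl}$. The operator $1_K$ sets the rows outside $K$ to zero. In asymptotic statements $N$ is fixed and $n\to\infty$. ``With high probability'' means with probability tending to one.

\subsection{Problem Statement}
Let $A\in\C^{n\times m}$ be known, let $\lambda_0$ be non-vanishing, and let $Y=\diag(\lambda_0)AX_0$. The columns of $X_0\in\C^{m\times N}$ have unknown supports $S=(S_1,\dots,S_N)$, and $s=\sum_i|S_i|$. The problem is
\[
\text{(BGPC)}\qquad \text{find }(\lambda,X)\quad\text{s.t.}\quad \diag(\lambda)AX=Y,\quad \lambda\in\C^n,\quad\norm{X}_0\le s .
\]
A competing solution may distribute its nonzero entries among the columns in any way.

Following \cite{LLB}, the pair $(\lambda_0,X_0)$ is \emph{identifiable up to scaling} if every solution has the form $(\lambda_0/\sigma,\sigma X_0)$. For $A=F$, it is \emph{identifiable up to scaling and shift} if every solution has $X=\sigma\sh_u(X_0)$, with the correspondingly scaled and modulated $\lambda$. In either case it is also the unique sparsest solution up to these transformations, so $s$ need not be known.

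We call $X_0$ \emph{Bernoulli--Gaussian with density $\theta$} if its entries are independent, zero with probability $1-\theta$, and standard Gaussian otherwise. The Gaussians may be real or circular complex in Section \ref{sec:dft}, and are circular complex in Section \ref{sec:stable}. Estimation error is measured by
\[
d(X_0,X)=n^{-1/2}\min_{\sigma\in\C,\ u\in\Z_n}\norm{X_0-\sigma\sh_u(X)}_F .
\]

\subsection{Related Work}
The closest results are \cite{LLB} and its sequel \cite{LLB2}. The sequel reaches the parameter count for generic subspaces. For generic dictionaries and jointly $s_0$-sparse signals it requires $n>2s_0$ and $N\ge(n-1)/(n-2s_0)$. Kech and Krahmer \cite{KK} found optimal injectivity conditions for deconvolution with generic bases. These results do not cover the DFT matrix. The counting bound for sparse blind calibration appears, as a necessary condition, in Sch\"ulke et al.\ \cite{SCKZ}.

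Efficient algorithms for multichannel sparse blind deconvolution are analyzed in \cite{WC,LB,QLZ,SC}. Their guarantees need a number of channels that grows at least linearly in $n$. Mulleti, Lee and Eldar \cite{MLE} point out that two channels suffice empirically. They give two-channel guarantees for linear convolution with coprime filters. These need a number of Fourier samples that is either quadratic in the sparsity or about twice the length of a known window containing the supports. We know of no earlier guarantee, exact or stable, for a bounded number of channels whose independent supports fill a constant fraction of $\Z_n$.

Several ideas are borrowed. Theorem \ref{thm:rank} is a relative of the projective reconstruction theorem of Hartley and Schaffalitzky \cite{HS}, reproved by Ito, Miura and Ueda \cite{IMU}, in which each row of $Y$ plays the role of a camera. That theorem concerns cameras in general position, whereas we need an explicit condition and an arbitrary competitor. Our proof uses a formula of Lov\'asz \cite{Lov,RW} and a degree count modeled on the classical Noether--Fano inequalities for birational maps. Angles between independent random coordinate and Fourier subspaces are studied in \cite{Far,AF}. Our two subspaces are functions of the same signal, so Appendix \ref{app:typical} gives a separate resolvent argument. Appendix \ref{app:few} adapts the trace proof of the Fuglede--Putnam theorem for matrices.

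\section{BGPC with a Sparsity Constraint and an Arbitrary Dictionary}\label{sec:general}
Assume $s\ge2$. Let $V_S$ be the space of matrices $AX$ such that column $i$ of $X$ is supported in $S_i$. For a set $K$ of rows, put
\[
\rho(K)=\sum_{i=1}^N\rank A^{(K,S_i)} .
\]
Let $E_k\subset V_S^*$ be the span of the $N$ linear forms that read off row $k$. Then $\rho(K)=\dim\sum_{k\in K}E_k$. For $\Phi\in V_S$, let $\Phi^\perp\subset V_S^*$ be its annihilator. For a probability vector $w\in\R^n$, write $w(K)=\sum_{k\in K}w_k$.

A property holds for \emph{generic} $\Phi$ if it holds outside a proper algebraic subset. It then holds for almost all coefficient matrices, whether real or complex.

\subsection{Sufficient Condition}
We use the following formula of Lov\'asz \cite{Lov}; see \cite{RW} for a complete proof.

\begin{lemma}\label{lem:lovasz}
Let $E_k$, $k\in K$, be finitely many nonzero subspaces of the dual of a finite-dimensional complex space $V$. For generic $\Phi\in V$,
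\[
\dim\sum_{k\in K}(E_k\cap\Phi^\perp)=\min\sum_t\Bigl(\dim\sum_{k\in K_t}E_k-1\Bigr),
\]
where the minimum is over all partitions $\{K_t\}$ of $K$ into nonempty sets.
\end{lemma}

\begin{theorem}\label{thm:rank}
Suppose that the following conditions hold:
\begin{enumerate}
\item Each $A^{(:,S_i)}$ has full column rank.
\item For some probability vector $w$,
\begin{equation}\label{eq:suff}
\rho(K)>1+s\,w(K)\qquad\text{for every nonempty $K$ with }\rho(K)<s .
\end{equation}
\end{enumerate}
Then for almost all $X_0$ with supports $S$, and all non-vanishing $\lambda_0$, every solution $(\lambda,X)$ of (BGPC) has $\norm X_0=s$ and non-vanishing $\lambda$. Its supports $T$ and the ratio $\gamma=\lambda_0./\lambda$ satisfy
\begin{equation}\label{eq:spaces}
\diag(\gamma)\,\mathcal C(A^{(:,S_i)})=\mathcal C(A^{(:,T_i)}),\qquad i=1,\dots,N .
\end{equation}
If $T=S$, then all entries of $\gamma$ are equal.
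\end{theorem}

\begin{proof}
Write $V=V_S$, so that $\dim V=s$. By \eqref{eq:suff} and $s\ge2$, we have $\rho(\{k\})\ge2$ for all $k$. Hence a generic $\Phi=AX_0$ has no zero row, and $\lambda$ is non-vanishing in every solution.

\emph{Step 1: dimensions.} Let $\varphi_K(\Phi)$ be the tuple of lines $(\C\Phi_k)_{k\in K}$, and write $\varphi$ when $K$ consists of all rows. Let $z(K)$ be the dimension of the Zariski closure of $\varphi_K(V)$. The kernel of the differential of $\varphi_K$ at $\Phi$ is $\{\Psi\in V:\Psi_k\in\C\Phi_k\text{ for }k\in K\}$. Its annihilator is $\sum_{k\in K}(E_k\cap\Phi^\perp)$, so Lemma \ref{lem:lovasz} computes $z(K)$. In a minimizing partition, either some part has $\rho(K_t)=s$, or \eqref{eq:suff} applies to every part. Since $z(K)\le s-1$, it follows that
\begin{equation}\label{eq:z}
z(K)=s-1\quad\text{or}\quad z(K)>s\,w(K)\qquad\text{for every nonempty }K.
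\end{equation}
In particular, $\varphi(V)$ has dimension $s-1$.

Call a support pattern $T$ with at most $s$ entries a \emph{competitor} if, for a Zariski dense set of $\Phi\in V$, there is a non-vanishing $\gamma$ with $\diag(\gamma)\Phi\in V_T$. There are finitely many patterns. So for generic $\Phi$ the support pattern of every solution is a competitor.

Fix a competitor, with space $V'=V_T$, spaces of forms $E_k'$, and rank function $\rho'$. The closure of $\varphi_K(V')$ contains $\varphi_K(V)$, and therefore
\begin{equation}\label{eq:compare}
\rho'(K)-1\ge z(K)\qquad\text{for every nonempty }K.
\end{equation}
Taking all rows shows that $\dim V'=s$, so $T$ has exactly $s$ entries. It also shows that $\varphi(V)$ and $\varphi(V')$ have the same irreducible closure.

\emph{Step 2: a polynomial map.} The generic fiber of $\varphi$ on $V'$ has dimension one. The fiber over $\varphi(\Phi)$ corresponds to the non-vanishing vectors in the linear space $\{\gamma:\diag(\gamma)\Phi\in V'\}$. For generic $\Phi$ this space is therefore a line. By Cramer's rule, it is spanned by a vector of nonzero homogeneous polynomials $\gamma_1(\Phi),\dots,\gamma_n(\Phi)$ with a common degree $e$ and no common factor.

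The map $f(\Phi)=\diag(\gamma(\Phi))\Phi$ from $V$ to $V'$ is homogeneous of degree $e+1$, and $\varphi\circ f=\varphi$. Its image is a cone whose image under $\varphi$ has dimension $s-1$, so $f$ is dominant. Its Jacobian determinant $\Delta$ is thus a nonzero polynomial of degree $se$.

If $e=0$, then $f$ is a linear isomorphism, which gives \eqref{eq:spaces}. For $T=S$ the line above contains the all-ones vector, which gives the last assertion. It remains to exclude $e>0$.

\emph{Step 3: the degree count.} Suppose $e>0$, and let $p$ be an irreducible factor of $\prod_k\gamma_k$. Let $v_k$ be its multiplicity in $\gamma_k$, and put $K_j=\{k:v_k\ge j\}$ for $j\ge1$.

Some $\gamma_l$ is not divisible by $p$. Row $l$ of $\Phi$ contains two independent linear forms, so $p$ does not divide all entries of $f$. It does divide all entries in the rows $K_1$. Hence $\rho'(K_1)<s$. By \eqref{eq:z} and \eqref{eq:compare},
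\[
\rho'(K_j)-1>s\,w(K_j)\qquad\text{whenever }K_j\ne\emptyset .
\]

Choose linear coordinates on $V'$ adapted to the nested spaces $\sum_{k\in K_j}E'_k$. The components of $f$ then have the form $f_i=p^{a_i}h_i$, with $h_i$ polynomial and $\sum_ia_i=\sum_j\rho'(K_j)$. We have $df_i=p^{a_i}(dh_i+a_ih_i\,dp/p)$, and $dp$ occurs at most once in each nonzero term of $df_1\wedge\dots\wedge df_s$. The multiplicity of $p$ in $\Delta$ is therefore at least
\[
\sum_j\rho'(K_j)-1\ \ge\sum_{j:K_j\neq\emptyset}\bigl(\rho'(K_j)-1\bigr)\ >\ s\sum_kw_kv_k .
\]
Multiply by $\deg p$ and sum over the distinct factors $p$. This gives $\deg\Delta>s\sum_kw_ke=se$, a contradiction.
\end{proof}

\subsection{Necessary Condition}
\begin{proposition}\label{pro:nec}
Suppose that $AX_0$ has no zero row and that (BGPC) has finitely many solutions up to scaling. Then each $A^{(:,S_i)}$ has full column rank, and for some probability vector $w$,
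\begin{equation}\label{eq:nec}
\rho(K)\ge1+(s-1)\,w(K)\qquad\text{for every nonempty }K .
\end{equation}
In particular, $n+s-1\le\sum_k\rho(\{k\})\le nN$.
\end{proposition}

\begin{proof}
A null vector of $A^{(:,S_i)}$ would give infinitely many solutions. Let $\Phi=AX_0$. If $\diag(\xi)\Phi\in V_S$ for a nonconstant vector $\xi$, then the ratios $\gamma=\mathbf 1+t\xi$, for small $t$, also give infinitely many. This is the perturbation used in \cite[Proposition 3.5]{LLB}.

So no such $\xi$ exists, which means that the spaces $E_k\cap\Phi^\perp$ span the $(s-1)$-dimensional space $\Phi^\perp$. Choose a basis from their union, taking $x_k$ vectors from the $k$th space. Since no row of $\Phi$ vanishes, $\sum_{k\in K}x_k\le\rho(K)-1$. Put $w=x/(s-1)$. Summing \eqref{eq:nec} over singletons gives the last claim.
\end{proof}

\subsection{Gap Between the Sufficient and the Necessary Conditions}
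The right-hand sides of \eqref{eq:suff} and \eqref{eq:nec} differ by $w(K)\le1$. For generic dictionaries this determines the sample complexity to within one signal.

\begin{corollary}
Let $|S_i|=s_0$ for all $i$, where $2\le s_0\le n-2$. For almost all $A\in\C^{n\times m}$ and almost all $X_0$ with supports $S$, the pair $(\lambda_0,X_0)$ is identifiable up to scaling if $N>\frac n{n-s_0}$, and is not if $N<\frac{n-1}{n-s_0}$.
\end{corollary}

\begin{proof}
The second claim follows from Proposition \ref{pro:nec}. For the first, all minors of $A$ are nonzero, so $\rho(K)=N\min(|K|,s_0)$ and \eqref{eq:suff} holds with uniform $w$. By Theorem \ref{thm:rank}, every solution satisfies \eqref{eq:spaces} and has $|T_i|=s_0$.

Fix a set $I$ of $s_0-2$ rows and four further rows $a,b,c,e$. The ratio of maximal minors $p_{Iab}\,p_{Ice}/(p_{Iac}\,p_{Ibe})$ is unchanged by row scaling and by a change of column basis. It therefore takes the same value on $A^{(:,S_i)}$ and $A^{(:,T_i)}$. Distinct minors are non-proportional irreducible polynomials in the entries of $A$. Hence, for almost all $A$, this equality forces $T_i=S_i$. The last assertion of Theorem \ref{thm:rank} completes the proof.
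\end{proof}

This removes both the joint sparsity assumption and the factor two from the bound of \cite{LLB2}.

Some condition on the dictionary is unavoidable. If $A$ is the identity with its first row replaced by all ones, then $\sum_k\rho(\{k\})\le s+N$, and Proposition \ref{pro:nec} forces $N\ge n-1$. So a bound that covers all invertible $A$, like that of \cite{LLB}, must grow at least linearly in $n$.

\section{Identifiability with DFT Matrix}\label{sec:dft}
From now on $A=F$. We do not assume that $n$ is prime, so $F$ may have many singular submatrices.

\subsection{Sufficient Condition}
\begin{lemma}\label{lem:gram}
Let $J,K\subset\Z_n$ be nonempty, with $|J\cap(J+u)|\le\beta|J|$ for all $u\ne0$. Put $\kappa=|K|/n$, $q=\kappa+\beta(1-\kappa)$ and $G=F^{(K,J)*}F^{(K,J)}$. Then
\[
\tr G=\kappa|J|,\qquad \norm G_F^2\le\kappa q|J|,\qquad \rank F^{(K,J)}\ge\kappa|J|/q .
\]
\end{lemma}

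\begin{proof}
The entries of $G$ are $g(a-b)$, where $g(u)=n^{-1}\sum_{k\in K}e^{2\pi\ii ku/n}$. We have $g(0)=\kappa$ and $\sum_u|g(u)|^2=\kappa$. Hence
\[
\norm G_F^2=\sum_u|J\cap(J+u)|\,|g(u)|^2\le|J|\bigl(\kappa^2+\beta(\kappa-\kappa^2)\bigr).
\]
Finally, $\rank G\ge(\tr G)^2/\norm G_F^2$.
\end{proof}

\begin{theorem}\label{thm:dft}
Fix $N\ge2$. Let $X_0$ be Bernoulli--Gaussian with density $\theta=\theta_n$, where $n\theta/\log n\to\infty$. With high probability the following holds: if $\norm{X_0}_0<(N-1)n$, then $(\lambda_0,X_0)$ is identifiable up to scaling and shift for every non-vanishing $\lambda_0$. In particular, identifiability holds with high probability for every fixed $\theta\in(0,1-1/N)$.
\end{theorem}

\begin{proof}
With high probability, for all $i$ and all $u\ne0$,
\begin{equation}\label{eq:supports}
|S_i|=(1+o(1))\theta n,\qquad |S_i\cap(S_i+u)|\le(\theta+o(1))|S_i| .
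\end{equation}
Indeed, the indicators of the events $\{a,a-u\}\subset S_i$ split into three classes of independent variables, so Bernstein's inequality and a union bound apply. Also, except with probability at most $Nn^2(1-\theta)^{n/2}=o(1)$, no $S_i$ lies in a coset of a proper subgroup. Then no two rows of $F^{(:,S_i)}$ are proportional.

Assume these events and $s<(N-1)n$. Lemma \ref{lem:gram} applies to every $S_i$ with $\beta=1-1/N+o(1)$. We verify \eqref{eq:suff} with uniform $w$. Let $K$ be nonempty with $\rho(K)<s$, and put $x=\rho(K)-s\kappa$. We need $x>1$. The lemma gives
\[
x\ge s\kappa\,\frac{1-q}{q},\qquad 1-q=(1-\kappa)(1-\beta).
\]
For large $n$, one of the following cases applies.
\begin{enumerate}
\item $|K|=1$. Then $x=N-s/n>1$.
\item $|K|\ge2$ and $s\kappa<2N-1$. Then $\rho(K)\ge2N$, so $x>1$.
\item $s\kappa\ge2N-1$ and $\kappa\le1/3$. Then $1-q>1/(2N)$, so $(1-q)/q>1/(2N-1)$ and $x>1$.
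\item $1/3<\kappa\le1-1/(2N)$. Then $x\ge s(1-\beta)/(6N)\to\infty$.
\item $\kappa>1-1/(2N)$. Since $\rho(K)<s$, some $i$ has $\kappa|S_i|/q\le|S_i|-1$. Equivalently, $|S_i|\beta(1-\kappa)/q\ge1$. Hence
\[
x\ge\frac{s}{|S_i|}\cdot\frac{\kappa(1-\beta)}{\beta}\ge(1-o(1))\frac{2N-1}{2N-2}>1 .
\]
\end{enumerate}

By Theorem \ref{thm:rank}, almost surely every solution has $X=CX_0$, where the circulant matrix $C=F^*\diag(\gamma)F$ maps the vectors supported in $S_1$ onto those supported in $T_1$. Thus $S_1+u=T_1$ for every $u$ in the support of the first column of $C$. Since $\beta<1$, there is only one such $u$, and $C$ is a scaled shift.
\end{proof}

\subsection{Necessary Condition}
\begin{proposition}\label{pro:dftnec}
If $\norm{X_0}_0>(N-1)n+1$, then $(\lambda_0,X_0)$ is not identifiable up to scaling and shift.
\end{proposition}

\begin{proof}
If $FX_0$ has a zero row, the corresponding gain is arbitrary. Otherwise apply Proposition \ref{pro:nec}, noting that there are only $n$ shifts.
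\end{proof}

\section{Stable Recovery with DFT Matrix}\label{sec:stable}
In this section $N\ge2$ and $\theta\in(0,1)$ are fixed, $X_0$ is complex Bernoulli--Gaussian, and
\[
Y=\diag(\lambda_0)FX_0+W .
\]
Constants may depend on $N$ and $\theta$. Put $c=N-1-N\theta$, so that \eqref{eq:threshold} reads $c>0$.

\subsection{Typical Signals}
Let $X$ have supports $S$, and let $\Phi=FX$. We attach three projectors on $\C^{n\times N}$ to $X$.
\begin{itemize}
\item $P$ projects onto $V_S$. It describes changes of the nonzero entries.
\item $\Pi=\Pi(\Phi)$ projects onto $\{\diag(\xi)\Phi:\xi\in\C^n\}$. It describes changes of the gains. It is block diagonal, and its $k$th block $\Pi_k$ projects onto $\C\Phi_k$.
\item $Q$ projects onto $\ker P\cap\ker\Pi$, the space orthogonal to both kinds of change.
\end{itemize}
The next lemma is proved in Appendix \ref{app:typical}.

\begin{lemma}\label{lem:typical}
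If $c>0$, there are compact sets $\G_n\subset\C^{n\times N}$ that contain $X_0$ with high probability, such that the following hold uniformly over $X\in\G_n$:
\begin{enumerate}
\item[(T1)] The supports satisfy \eqref{eq:supports}.
\item[(T2)] $\sum_k(\norm{\Phi_k}^{12}+\norm{\Phi_k}^{-3})=O(n)$.
\item[(T3)] For every sequence $\eta_n\to0$, only $o(n)$ principal angles between $\ran P$ and $\ran\Pi$ are at most $\eta_n$.
\item[(T4)] $\sum_k|\tr Q_{kk}-c|=o(n)$.
\end{enumerate}
Properties (T1) and (T2) hold with high probability for every $\theta\in(0,1)$.
\end{lemma}

The discrepancy $D(\Phi,\Phi')=n^{-1/2}\norm{\Pi(\Phi)-\Pi(\Phi')}_F$ compares the directions of the rows and ignores the gains. Our estimator is
\begin{equation}\label{eq:estimator}
\widehat X(Y)\in\operatorname*{arg\,min}_{X\in\G_n}D(Y,FX).
\end{equation}

\subsection{Sufficient Condition}
Assume $c>0$. The proof runs as follows. If many typical signals were nearly indistinguishable from other typical signals, a volume argument would match their tangent spaces. Property (T4) then forces the moduli of the relative gains to take only boundedly many values, so these moduli can be held fixed. A second volume argument, now with only the phases free, shows that the relative gain is a shift.

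\begin{definition}
A sequence of real-linear maps between spaces of dimension $O(n)$ is \emph{negligible} if, for each fixed $t>0$, only $o(n)$ singular values exceed $t$. It is \emph{tame} if, for each sequence $t_n\to\infty$, only $o(n)$ singular values exceed $t_n$. We write $B\approx B'$ if $B-B'$ is negligible.
\end{definition}

Equivalently, a negligible map is the sum of a map of rank $o(n)$ and a map of norm $o(1)$. Sums and adjoints of negligible maps are negligible, and so are their products with tame maps.

\begin{definition}
A \emph{family} is a sequence of sets of pairs $(\Phi,\Phi')=(FX,FX')$ with $X,X'\in\G_n$, indexed by infinitely many $n$, with two properties. The supports $S$ of $X$ and $T$ of $X'$ depend only on $n$, and $D(\Phi,\Phi')\to0$ uniformly. The \emph{volume} of a family is the outer Lebesgue measure in $V_S$ of its set of first components. The family is \emph{large} if its volume is at least $e^{-O(n)}$.
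\end{definition}

Primed projectors refer to $X'$. The \emph{gain} $\gamma$ of a pair has $|\gamma_k|=\norm{\Phi_k'}/\norm{\Phi_k}$, with the phase chosen to minimize $\norm{\Phi'_k-\gamma_k\Phi_k}$. If $\alpha\le\pi/2$ is the angle between the two lines, this minimum equals $2\norm{\Phi_k'}\sin(\alpha/2)$, which is at most $\norm{\Phi'_k}\norm{\Pi_k-\Pi'_k}_F$. By (T2) and H\"older's inequality, uniformly on a family,
\begin{equation}\label{eq:gain}
\sum_k\norm{\Phi'_k-\gamma_k\Phi_k}=o(n),\qquad\sum_k\bigl(|\gamma_k|^{12/5}+|\gamma_k|^{-12/5}\bigr)=O(n).
\end{equation}
Let $\Gamma$ be multiplication by $\diag(\gamma)$, which is tame. Since $12/5>2$, H\"older's inequality for the singular values shows that, for projectors $P_1,P_2$,
\begin{equation}\label{eq:hs}
P_1\Gamma P_2\approx0\quad\Longrightarrow\quad\norm{P_1\Gamma P_2}_F^2=o(n).
\end{equation}
For $g\in\R^n$, put $\omega(\gamma,g)=n^{-1}\sum_k\min\bigl(1,\bigl||\gamma_k|-g_k\bigr|\bigr)$. The next two lemmas are proved in Appendices \ref{app:lin} and \ref{app:few}.

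\begin{lemma}\label{lem:lin}
\begin{enumerate}
\item Every large family contains a sequence of pairs with $Q'\Gamma P\approx0$.
\item Suppose also that $\omega(\gamma,g)\to0$ uniformly on the family, where $g$ depends only on $n$. Then it contains a sequence of pairs with $(I-P')\Gamma P\approx0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:few}
There is an integer $L=L(N,\theta)$ with the following property. If a sequence of pairs from a family has $Q'\Gamma P\approx0$, then $\omega_L(\gamma)\to0$. Here $\omega_L(\gamma)$ is the infimum of $\omega(\gamma,g)$ over vectors $g$ with at most $L$ distinct entries.
\end{lemma}

\begin{theorem}\label{thm:stable}
Let $\theta<1-1/N$. For every $\varepsilon>0$ there is $\delta>0$, independent of $n$, such that with high probability the estimator \eqref{eq:estimator} satisfies
\[
d\bigl(X_0,\widehat X(Y)\bigr)\le\varepsilon
\]
simultaneously for all non-vanishing $\lambda_0$ and all $W$ with $\norm{\diag(\lambda_0)^{-1}W}_F\le\delta\sqrt n$.
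\end{theorem}

The gains and the noise may depend on $X_0$. Since $\norm{X_0}_F^2$ is close to $N\theta n$, the hypothesis is a constant signal-to-noise ratio when the filter has bounded condition number.

\begin{proof}
Let $\mathcal B_n(\delta)$ be the compact set of $X\in\G_n$ for which some $X'\in\G_n$ has $D(FX,FX')\le\delta$ and $d(X,X')\ge\varepsilon$. We claim that for some $\delta_1>0$,
\begin{equation}\label{eq:claim}
\Pr\bigl(X_0\in\mathcal B_n(\delta_1)\bigr)\le e^{-n}\qquad\text{for all large }n .
\end{equation}

The claim implies the theorem. The squared Frobenius distance between the projectors onto $\C v$ and $\C(v+v')$ is at most $2\norm{v'}/\norm v$. So for $X_0\in\G_n$, (T2) and the Cauchy--Schwarz inequality give $D(Y,FX_0)\le C\sqrt\delta$. Hence $D(FX_0,F\widehat X)\le2C\sqrt\delta$, which is at most $\delta_1$ for small $\delta$.

Suppose that \eqref{eq:claim} fails for every $\delta_1$. Then along a subsequence there are $\delta_n\to0$ with $\Pr(X_0\in\mathcal B_n(\delta_n))>e^{-n}$. There are $4^{nN}$ pairs of support patterns, and the Gaussian density on $V_S$ is at most one. By the pigeonhole principle, there is a large family all of whose pairs have $d(X,X')\ge\varepsilon$.

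\emph{Fixing the moduli.} Let $t>0$ be fixed. By Lemma \ref{lem:lin}(1) and Lemma \ref{lem:few}, the pairs with $\omega_L(\gamma)>t$ cannot form a large family along any subsequence. So, for large $n$, the other pairs carry at least half of the volume. Letting $t\to0$ slowly, we get a large subfamily on which $\omega_L(\gamma)\to0$ uniformly.

By \eqref{eq:gain}, $|\gamma_k|\le n$ for large $n$. We may therefore take the $L$ values to be multiples of $1/n$ in $[0,n]$. There are at most $L^n(n^2+1)^L=e^{O(n)}$ such vectors $g$, so one of them serves a large subfamily. Lemma \ref{lem:lin}(2) and \eqref{eq:hs} now give a sequence of pairs with $\norm{(I-P')\Gamma P}_F^2=o(n)$.

\emph{Identifying the shift.} Let $h$ be the first column of the circulant matrix $F^*\diag(\gamma)F$. In the time domain, the last estimate reads
\[
\sum_{i}\sum_u|h_u|^2\,|(S_i+u)\setminus T_i|=o(n).
\]
By (T1), for $u\ne u'$,
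\[
|(S_1+u)\setminus T_1|+|(S_1+u')\setminus T_1|\ge|(S_1+u)\cup(S_1+u')|-|T_1|\ge\theta(1-\theta)n-o(n).
\]
So there is $u_0$ such that $|(S_1+u)\setminus T_1|\ge\theta(1-\theta)n/3$ for all $u\ne u_0$. Consequently $\sum_{u\ne u_0}|h_u|^2\to0$.

Put $\sigma=h_{u_0}$ and $\chi_k=e^{-2\pi\ii ku_0/n}$. Parseval's identity gives $\sum_k|\gamma_k-\sigma\chi_k|^2=o(n)$. By \eqref{eq:gain}, $|\sigma|$ is bounded above and away from zero. By \eqref{eq:gain} and (T2), the vectors $Z_k=\Phi_k'-\sigma\chi_k\Phi_k$ satisfy $\sum_k\norm{Z_k}=o(n)$ and $\sum_k\norm{Z_k}^{12}=O(n)$. Hence
\[
\norm{X'-\sigma\sh_{u_0}(X)}_F^2=\sum_k\norm{Z_k}^2=o(n).
\]
This contradicts $d(X,X')\ge\varepsilon$.
\end{proof}

\subsection{Necessary Condition}
Proposition \ref{pro:dftnec} does not exclude approximate recovery above the threshold. The next theorem does, even for well-conditioned filters.

\begin{theorem}\label{thm:converse}
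Let $\theta>1-1/N$ and $W=0$. Let the entries of $\mu=1./\lambda_0$ be independent, independent of $X_0$, and uniform on the annulus $\{1/2\le|z|\le1\}$. There is $\varepsilon>0$ such that every sequence of measurable estimators $\widetilde X(Y,S)$ has $d(X_0,\widetilde X)>\varepsilon$ with high probability.
\end{theorem}

\begin{proof}
Condition on supports that satisfy (T1), so that $q_0=s-(N-1)n\ge|c|n/2$ for large $n$. The unknown $x=(\Phi,\mu)$, where $\Phi=FX_0$, lies in the linear space
\[
\mathcal L_Y=\{(\Phi,\mu)\in V_S\times\C^n:\Phi=\diag(\mu)Y\},
\]
whose dimension $q$ satisfies $q_0\le q\le n$. We have $\norm{Y_k}\ge\norm{\Phi_k}$. By (T2) there are constants $C$ and $t\in(0,1)$ such that, with high probability, $\norm x\le C\sqrt n$ and at most $q_0/2$ rows have $\norm{Y_k}<t$. Let $\mathcal A$ be the event that these two conditions hold and $d(X_0,\widetilde X)\le\varepsilon$. It suffices to show that $\Pr(\mathcal A)\to0$.

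The density of $\mu$ is at most $e^{O(n)}$ times the standard complex Gaussian density. At the cost of this factor, we may take $x$ to be standard Gaussian on $V_S\times\C^n$. We claim that its conditional density on $\mathcal L_Y$, given $Y$, is then at most $\pi^{-q}$.

The map $x\mapsto Y$ is rational. Outside a null set, $Y$ lies in a smooth open part of its image on which $q$ is constant. There, $\mathcal L_y$ locally has a holomorphic basis $B(y)$. The map $(y,v)\mapsto B(y)v$ is a holomorphic change of variables off a null set, and its Jacobian determinant is polynomial in $v$. So the conditional density is proportional to $|p(x)|^2e^{-\norm x^2}$, for a polynomial $p$ on $\mathcal L_Y$. The mean value inequality for the entire function $v\mapsto p(x+v)e^{-x^*v}$ gives the classical Bargmann--Fock bound
\[
|p(x)|^2e^{-\norm x^2}\le\pi^{-q}\int_{\mathcal L_Y}|p(v)|^2e^{-\norm v^2}\,dv ,
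\]
which proves the claim.

On $\mathcal A$, the matrix $\Phi$ is within $\varepsilon\sqrt n$ of one of $n$ lines determined by $(Y,S)$. Fix one line. Consider the subspace of $\mathcal L_Y$ on which $\Phi$ is orthogonal to this line and $\mu_k=0$ whenever $\norm{Y_k}<t$. It has dimension at least $q_0/2-1$, and $\norm\Phi_F\ge(t/2)\norm x$ on it. So the map sending $x$ to the component of $\Phi$ orthogonal to the line has at least $q_0/2-1$ singular values of size at least $t/2$.

For $\varepsilon<t$, the corresponding part of $\mathcal A$ therefore lies in an ellipsoid of volume at most $e^{O(n)}(\varepsilon/t)^{q_0-2}$. The implied constants do not depend on $\varepsilon$. Summing over the $n$ lines and choosing $\varepsilon$ small gives $\Pr(\mathcal A)\to0$.
\end{proof}

\section{Discussion}\label{sec:disc}
For multichannel sparse blind deconvolution, uniqueness and stable recovery have the same threshold $\theta=1-1/N$. Not knowing the filter costs one channel's worth of measurements, and not knowing the supports does not move the threshold.

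Several questions remain. The estimator \eqref{eq:estimator} is an exhaustive search, and we make no claim about efficient algorithms. The proof of Theorem \ref{thm:stable} is by contradiction and gives no explicit dependence of $\delta$ on $\varepsilon$. It would be interesting to know whether the error is linear in the noise level. The stability theorems are proved for complex Gaussian amplitudes only, while the exact results also cover real ones. Finally, Section \ref{sec:dft} leaves the two sparsity levels $(N-1)n$ and $(N-1)n+1$ undecided.

\appendix
\section{Proof of Lemma \ref{lem:typical}}\label{app:typical}
We use two standard facts \cite{Led}. First, a Lipschitz function $f$ of a standard Gaussian vector satisfies the Poincar\'e inequality $\E|f-\E f|^p\le C\,\E\norm{\nabla f}^p$ for $p=2,4$. The case $p=4$ follows by applying $p=2$ to $|f-\E f|^2$. Second, under a product measure on $\{0,1\}^{nN}$, the probability of being at Hamming distance at least $tn$ from a set of probability at least $1/2$ is exponentially small in $n$, for fixed $t>0$.

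Given $S$, the matrix $\Phi=FX_0$ is standard Gaussian on $V_S$, and each row has covariance $\diag(|S_i|/n)$. Property (T1) was proved in Theorem \ref{thm:dft}. For (T2), the function $\psi(v)=\norm v^{12}+\norm v^{-3}$ is integrable under the law of a row, because $2N>3$. For fixed $t$ the truncation $\min(\psi,t)$ is Lipschitz, so its average over the rows has conditional variance $O(1/n)$. Markov's inequality controls the remainder as $t\to\infty$. This proves (T2).

For (T3) and (T4), let $\tau\ge0$, and let $B$ be block diagonal with $B_k=\Phi_k\Phi_k^*/(\norm{\Phi_k}^2+\tau^2)$. For $\tau=0$ this means $B=\Pi$. For $\tau>0$, the block $B_k$ is a $(C/\tau)$-Lipschitz function of $\Phi_k$. For $\eta=\im z>0$, define
\[
R=(P-B-z)^{-1},\qquad \Omega_k=R_{kk}^{-1}+B_k .
\]
The Schur complement formula shows that $\im\Omega_k\le-\eta I$ and $\norm{\Omega_k}\le1+|z|+1/\eta$. For two choices of $(P,B)$, the resolvent identity then gives
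\begin{equation}\label{eq:perturb}
\norm{R-\widetilde R}_F^2+\sum_k\norm{\Omega_k-\widetilde\Omega_k}_F^2\le C(z)\bigl(\norm{P-\widetilde P}_F^2+\norm{B-\widetilde B}_F^2\bigr).
\end{equation}

The model has three useful symmetries.
\begin{itemize}
\item Modulating $X_0$ preserves its law given $S$ and shifts the frequencies. So the conditional laws of $\Omega_k$ and $R_{k+j,k}$ do not depend on $k$.
\item Shifting $X_0$ by $u$ multiplies $R_{kl}$ by $e^{-2\pi\ii(k-l)u/n}$. So $\E R_{kl}=0$ for $k\ne l$.
\item Permuting the columns of $X_0$ and changing their signs conjugates $\Omega_k$ by a signed permutation matrix. So $\E\Omega_k=m(z)I$ for a scalar $m(z)$, which may depend on $n$ and $\tau$.
\end{itemize}
We show that for all fixed $\tau\ge0$ and $\im z>0$,
\begin{equation}\label{eq:local}
\E\norm{\Omega_0-m(z)I}_F^2\to0 .
\end{equation}
In Steps 1--3 we assume $\tau>0$.

\emph{Step 1: dependence on the supports.} Couple two support patterns at Hamming distance $\Delta$ by using the same Gaussians. Then $\norm{P-\widetilde P}_F^2=\Delta$ and $\E\norm{B-\widetilde B}_F^2\le C\Delta/\tau^2$. By the first symmetry, $\E[\Omega_0|S]$ and $\E[R_{j0}|S]$ are conditional expectations of averages over $k$. By \eqref{eq:perturb}, they change by at most $C(z,\tau)\sqrt{\Delta/n}$. They are also bounded. Hamming concentration and a union bound over $j$ give
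\begin{equation}\label{eq:means}
\E\max_{j\ne0}\norm{\E[R_{j0}|S]}_F^2\to0,\qquad \E\norm{\E[\Omega_0|S]-m(z)I}_F^2\to0 .
\end{equation}

\emph{Step 2: off-diagonal blocks.} Let $M$ be the $n\times n$ matrix with entries $M_{kl}=\norm{R_{kl}}_F^2$ for $k\neq l$ and zero diagonal. Its row and column sums are at most $N/\eta^2$, so $\norm M\le N/\eta^2$. From $dR=R\,(dB)\,R$ we get, for $k\ne l$,
\[
\norm{\nabla R_{kl}}^2\le C\tau^{-2}\sum_j\norm{R_{kj}}_F^2\norm{R_{jl}}_F^2\le C\tau^{-2}\bigl((M^2)_{kl}+2N\eta^{-2}M_{kl}\bigr).
\]
Apply the Poincar\'e inequality with $p=4$, given $S$, and sum over $k\ne l$. This yields
\[
\E\norm M_F^2\le C\,\E\sum_{k\ne l}\norm{\E[R_{kl}|S]}_F^4+C(\tau\eta)^{-4}\,\E\norm M_F^2 ,
\]
where $C$ depends only on $N$. The first term on the right is $o(n)$, by \eqref{eq:means} and $\norm R_F^2\le nN/\eta^2$. Hence $\E\norm M_F^2=o(n)$ whenever $\eta>C'/\tau$, for a suitable constant $C'$.

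\emph{Step 3: diagonal blocks.} We have $d\Omega_k=-R_{kk}^{-1}\sum_{j\ne k}R_{kj}(dB_j)R_{jk}R_{kk}^{-1}$. Therefore $\sum_k\norm{\nabla\Omega_k}^2\le C(z,\tau)\norm M_F^2$. The Poincar\'e inequality with $p=2$, together with \eqref{eq:means}, proves \eqref{eq:local} for $\eta>C'/\tau$.

Now fix any $z_0$ with $\im z_0>0$, and put $Z(z)=\Omega_0(z)-m(z)I$. The functions $z\mapsto\E\tr(Z(z_0)^*Z(z))$ are analytic on the upper half-plane and locally bounded, uniformly in $n$. They tend to zero on an open set. By Vitali's theorem they tend to zero at $z_0$. This proves \eqref{eq:local} for $\tau>0$.

\emph{Step 4: removing $\tau$.} We have $\limsup_n\E\norm{B_0-\Pi_0}_F^2\to0$ as $\tau\to0$. By \eqref{eq:perturb} and the first symmetry, \eqref{eq:local} holds for $\tau=0$ as well.

\emph{Step 5: angles and diagonal traces.} Take $\tau=0$ and $z=\ii\eta$, with $\eta$ small and fixed. Put $H=P-\Pi$, $f(x)=\eta^2/(x+\eta^2)$, and $E=f(H^2)=\eta\im R$. By \eqref{eq:local},
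\[
\E\norm{E_{kk}-a\Pi_k-b(I-\Pi_k)}_F^2\to0,\qquad a=\eta\im\frac1{m-1},\quad b=\eta\im\frac1m ,
\]
uniformly in $k$. Both $a$ and $b$ are nonnegative. Since $\max(|m|,|m-1|)\ge1/2$, at least one of them is at most $2\eta$.

The operator $H^2$ commutes with $\Pi$. It equals $I-\Pi P\Pi$ on $\ran\Pi$, and $(I-\Pi)P(I-\Pi)$ on $\ker\Pi$. Using twice that $Z^*Z$ and $ZZ^*$ have the same nonzero eigenvalues, we find, when $\Phi$ has no zero row,
\begin{align*}
\tr((I-\Pi)E)&=\tr_{V_S}f(I-P\Pi P)+(N-1)n-s\\
&=\tr(\Pi E)+(s-n)f(1)+(N-1)n-s .
\end{align*}
Hence $(N-1)b=a+c+O(\eta^2)+o(1)$. As $c>0$, for small $\eta$ this gives $b>2\eta$, and therefore $a\le2\eta$.

The eigenvalues of $H^2$ on $\ran\Pi$ are the squared sines of the principal angles, possibly together with ones. So with high probability at most $2\tr(\Pi E)\le5\eta n$ of the sines are at most $\eta$.

Also, with high probability, $\sum_k|\tr E_{kk}-c|=O(\eta n)$. Since $HQ=0$, we have $Q\le E$. Moreover, $\tr Q\ge Nn-s-n=cn+o(n)$. Thus $\tr(E-Q)=O(\eta n)$, and $\sum_k|\tr Q_{kk}-c|=O(\eta n)$.

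Impose these two estimates for $\eta=1/j$, $j_0\le j\le j_n$, where $j_n\to\infty$ so slowly that they hold together with high probability. This gives (T3) and (T4). By inner regularity, the resulting event contains a compact set $\G_n$ whose probability tends to one. \qed

\section{Proof of Lemma \ref{lem:lin}}\label{app:lin}
Choose $r=r_n\to0$ slowly, and put $\ell=\log(1/r)$. By (T2), \eqref{eq:gain} and Markov's inequality, we can do this so that, for every pair in the family, all but $o(n)$ rows satisfy
\begin{equation}\label{eq:goodrows}
\ell^{-1}\le\norm{\Phi_k},\norm{\Phi'_k}\le\ell,\qquad\norm{\Phi'_k-\gamma_k\Phi_k}\le r^2 .
\end{equation}
In part (2), we include $\bigl||\gamma_k|-g_k\bigr|\le r^2$ in \eqref{eq:goodrows}. Write $\tilde O(t)$ for a quantity of size at most $C\ell^Ct$. Factors $e^{O(n)}$ and $\ell^{O(n)}$ are of the form $r^{-o(n)}$. By (T1), $V_S$ and $V_T$ have real dimensions $2s$ and $2s+o(n)$.

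\emph{Step 1: localizing both components.} The second components lie in a ball of radius $C\sqrt n$ in $V_T$. Cover it by $r^{-2s-o(n)}$ balls of radius $r\sqrt n$. For a point in one of these balls, all but $n/\ell^2$ rows are within $\ell r$ of the corresponding rows of the center. There are only $2^n$ sets of rows. By the pigeonhole principle, we obtain a subfamily of volume at least $r^{2s+o(n)}$ and a fixed set $K$ of $n-o(n)$ rows. On these rows, \eqref{eq:goodrows} holds and $\Phi_k'$ varies by $\tilde O(r)$ over the subfamily.

Let $\Pi^\circ$ be the projector $\Pi$ of the first component of one pair in this subfamily. By \eqref{eq:goodrows}, every first component $\Phi$ in the subfamily satisfies $\norm{1_K(I-\Pi^\circ)\Phi}_F=\tilde O(r)\sqrt n$. By (T3), the restriction of $1_K(I-\Pi^\circ)$ to $V_S$ has only $o(n)$ singular values below $1/\ell$. So all these $\Phi$ are within $\tilde O(r)\sqrt n$ of one subspace of dimension $o(n)$. They can be covered by $r^{-o(n)}$ balls of radius $\tilde O(r)\sqrt n$.

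Apply the pigeonhole principle again, removing another $o(n)$ rows from $K$. We get a subfamily of volume at least $r^{2s+o(n)}$ whose first components have diameter $\tilde O(r)\sqrt n$. For $k\in K$, both $\Phi_k$ and $\Phi_k'$ vary by $\tilde O(r)$ over it.

\emph{Step 2: linearizing.} Fix a pair $(\Phi,\Phi')$ in this subfamily, with gain $\gamma$. These pairs form the required sequence. Write any other pair in the subfamily as $(\Phi+\Psi,\Phi'+\Psi')$, with gains $\gamma_k(1+\xi_k)$. For $k\in K$, \eqref{eq:goodrows} gives
\[
\Psi_k'=\gamma_k\Psi_k+\xi_k\gamma_k(\Phi_k+\Psi_k)+O(r^2).
\]
It follows first that $\xi_k=\tilde O(r)$, and then that
\[
\gamma_k\Psi_k=\Psi'_k-\xi_k\Phi'_k+\tilde O(r^2).
\]
In part (2) we also have $|1+\xi_k|=1+\tilde O(r^2)$, so $\re\xi_k=\tilde O(r^2)$.

Let $\Lambda=\C^n$ in part (1) and $\Lambda=\ii\R^n$ in part (2). Define the real subspace
\[
U=V_T+\{\diag(\xi)\Phi':\xi\in\Lambda\},
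\]
with real orthogonal projector $P_U$. Let $U_1$ be the sum of $U$ and the space of matrices that vanish on the rows $K$. We have shown that $\norm{(I-P_{U_1})\Gamma\Psi}_F=\tilde O(r^2)\sqrt n$ for every difference $\Psi$.

Suppose that $(I-P_{U_1})\Gamma$, restricted to $V_S$, has $j$ singular values of size at least $r^{1/2}$. Then the differences $\Psi$ lie in an ellipsoid with $j$ semi-axes $\tilde O(r^{3/2})\sqrt n$ and $2s-j$ semi-axes $\tilde O(r)\sqrt n$. Its volume is at most $r^{2s+j/2-o(n)}$. Comparison with Step 1 gives $j=o(n)$. Since $P_{U_1}-P_U$ has rank $o(n)$, we conclude that
\begin{equation}\label{eq:tangent}
\Gamma P\approx P_U\Gamma P .
\end{equation}
In part (1), $I-P_U=Q'$, and the proof is complete.

\emph{Step 3: complex linearity.} For part (2), let $\widehat\Phi'$ be $\Phi'$ with its rows normalized, and define $J\xi=(I-P')\diag(\xi)\widehat\Phi'$ for $\xi\in\C^n$. By (T3) for $X'$, the map $J^\dagger$ is tame and $I-J^\dagger J$ has rank $o(n)$. Moreover, $U=V_T\oplus J(\ii\R^n)$, and $J^\dagger$ vanishes on $V_T$.

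Put $\Xi=J^\dagger\Gamma P$. By \eqref{eq:tangent}, $\Xi\approx J^\dagger P_U\Gamma P$. The latter map takes values in $J^\dagger J(\ii\R^n)$, so its entrywise real part has rank $o(n)$. Hence $v\mapsto\re(\Xi v)$ is negligible. But $\Xi$ is complex-linear, so $\im(\Xi v)=-\re(\Xi(\ii v))$, and therefore $\Xi\approx0$. Finally, $I-P'$ and $JJ^\dagger$ agree on $U$. Thus
\[
(I-P')\Gamma P\approx(I-P')P_U\Gamma P=JJ^\dagger P_U\Gamma P\approx J\Xi\approx0 ,
\]
as required. \qed

\section{Proof of Lemma \ref{lem:few}}\label{app:few}
\emph{Step 1: the moduli nearly commute with $Q$.} The operator $\Gamma$ commutes with $\Pi'$, and $\Pi\approx\Pi'$. So $Q'\Gamma\Pi\approx Q'\Pi'\Gamma=0$, and hence $Q'\Gamma(P+\Pi)\approx0$. Each nonzero eigenvalue of $P+\Pi$ equals $1$ or $1\pm\cos\alpha$ for a principal angle $\alpha$. By (T3), $(P+\Pi)^\dagger$ is tame. Multiplying by it gives $Q'\Gamma(I-Q)\approx0$. By \eqref{eq:hs}, $\norm{Q'\Gamma(I-Q)}_F^2=o(n)$.

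Next, (T4), \eqref{eq:gain} and H\"older's inequality give
\begin{align*}
\norm{Q'\Gamma(I-Q)}_F^2-\norm{(I-Q')\Gamma Q}_F^2&=\norm{Q'\Gamma}_F^2-\norm{\Gamma Q}_F^2\\
&=\sum_k|\gamma_k|^2(\tr Q'_{kk}-\tr Q_{kk})=o(n).
\end{align*}
Thus $(I-Q')\Gamma Q\approx0$ as well, and $Q'\Gamma\approx\Gamma Q$. Using also the adjoint relation, we obtain
\[
\Gamma^*\Gamma Q\approx\Gamma^*Q'\Gamma\approx Q\,\Gamma^*\Gamma .
\]
So every fixed polynomial in $\Gamma^*\Gamma$ commutes with $Q$ up to a negligible map.

\emph{Step 2: level sets are large.} By \eqref{eq:gain}, the empirical distributions of the $|\gamma_k|$ are tight. Pass to a subsequence along which they converge to a probability measure $\nu$. Let $\mathcal I$ be an interval whose endpoints carry no mass, with $\kappa=\nu(\mathcal I)>0$. Put $K=\{k:|\gamma_k|\in\mathcal I\}$.

For every $t>0$, some fixed polynomial in $|\gamma_k|^2$ is within $t$ of the indicator of $K$ on all but $tn$ rows, for large $n$. By Step 1, $1_KQ\approx Q1_K$. Both operators have norm at most one, and $P(I-Q)=P$. Hence
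\[
\tr\bigl(1_KP1_K\cdot1_K(I-Q)1_K\bigr)=\tr(P1_K)+o(n)=N\theta\kappa n+o(n).
\]
Lemma \ref{lem:gram} and (T1) bound the first factor, and (T4) bounds the second:
\begin{align*}
\norm{1_KP1_K}_F^2&\le N\theta\kappa\bigl(\theta+\kappa(1-\theta)\bigr)n+o(n),\\
\norm{1_K(I-Q)1_K}_F^2&\le\tr\bigl(1_K(I-Q)\bigr)=(N\theta+1)\kappa n+o(n).
\end{align*}
The Cauchy--Schwarz inequality now yields $N\theta\le(\theta+\kappa(1-\theta))(N\theta+1)$. Equivalently,
\[
\kappa\ge\kappa_0:=\frac{\theta c}{(1-\theta)(N\theta+1)}>0 .
\]
Distinct points in the support of $\nu$ have disjoint neighborhoods of the form $\mathcal I$. So the support has at most $L=\lfloor1/\kappa_0\rfloor$ points. This holds for every subsequential limit, and therefore $\omega_L(\gamma)\to0$. \qed

\begin{thebibliography}{99}
\bibitem{LLB} Y. Li, K. Lee and Y. Bresler, ``A unified framework for identifiability analysis in bilinear inverse problems with applications to subspace and sparsity models,'' arXiv:1501.06120, 2015.
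\bibitem{LLB2} Y. Li, K. Lee and Y. Bresler, ``Optimal sample complexity for blind gain and phase calibration,'' \emph{IEEE Trans. Signal Process.}, vol. 64, 2016; arXiv:1512.07293.
\bibitem{KK} M. Kech and F. Krahmer, ``Optimal injectivity conditions for bilinear inverse problems with applications to identifiability of deconvolution problems,'' arXiv:1603.07316, 2016.
\bibitem{SCKZ} C. Sch\"ulke, F. Caltagirone, F. Krzakala and L. Zdeborov\'a, ``Blind calibration in compressed sensing using message passing algorithms,'' in \emph{Adv. Neural Inf. Process. Syst.}, 2013; arXiv:1306.4355.
\bibitem{WC} L. Wang and Y. Chi, ``Blind deconvolution from multiple sparse inputs,'' \emph{IEEE Signal Process. Lett.}, vol. 23, 2016.
\bibitem{LB} Y. Li and Y. Bresler, ``Multichannel sparse blind deconvolution on the sphere,'' arXiv:1805.10437, 2018.
\bibitem{QLZ} Q. Qu, X. Li and Z. Zhu, ``A nonconvex approach for exact and efficient multichannel sparse blind deconvolution,'' arXiv:1908.10776, 2019.
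\bibitem{SC} L. Shi and Y. Chi, ``Manifold gradient descent solves multi-channel sparse blind deconvolution provably and efficiently,'' arXiv:1911.11167, 2019.
\bibitem{MLE} S. Mulleti, K. Lee and Y. C. Eldar, ``Identifiability conditions for compressive multichannel blind deconvolution,'' arXiv:2001.00613, 2020.
\bibitem{HS} R. Hartley and F. Schaffalitzky, ``Reconstruction from projections using Grassmann tensors,'' \emph{Int. J. Comput. Vis.}, vol. 83, 2009.
\bibitem{IMU} A. Ito, M. Miura and K. Ueda, ``Projective reconstruction in algebraic vision,'' arXiv:1710.06205, 2017.
\bibitem{Lov} L. Lov\'asz, ``Flats in matroids and geometric graphs,'' in \emph{Combinatorial Surveys}, Academic Press, 1977.
\bibitem{RW} O. E. Raz and A. Wigderson, ``Subspace arrangements, graph rigidity and derandomization through submodular optimization,'' arXiv:1901.09423, 2019.
\bibitem{Far} B. Farrell, ``Limiting empirical singular value distribution of restrictions of discrete Fourier transform matrices,'' \emph{J. Fourier Anal. Appl.}, vol. 17, pp. 733--753, 2011.
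\bibitem{AF} G. W. Anderson and B. Farrell, ``Asymptotically liberating sequences of random unitary matrices,'' arXiv:1302.5688, 2013.
\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, American Mathematical Society, 2001.
\end{thebibliography}
\end{document}
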